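\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comm}{{\rm comm}}
\newcommand{\comp}{{\rm comp}}
\newcommand{\rms}{{\rm rms}}
\newcommand{\NRM}[1]{\|#1\|}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Assumption}

\title{Optimal Asynchronous Speedup on Every Network}
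\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The agents of a network minimize a sum of smooth and strongly convex functions with condition number $\kappa$, and each link and each processor has its own delay. Even, Hendrikx and Massouli\'e showed that gossip can then converge at a rate governed by a Laplacian weighted by local delays. Their rate is not accelerated, and it is capped by the inverse of the largest delay.

We give a deterministic pairwise gossip algorithm, based on primal gradients, that is accelerated both in $\kappa$ and in the eigengap. Its rate is not capped by the slowest link.

We then determine the optimal linear rate of black-box procedures on every network. We obtain it exactly when computations are instantaneous, and up to a universal constant for arbitrary delays and all $\kappa\ge2$. The optimal time scale can be arbitrarily smaller than $\sqrt\kappa$ times the diameter. With suitable weights, our gossip algorithm is within a factor $O(\ln n)$ of optimal on every network of $n$ agents.
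\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq:pb}
\min_{x\in\R^d}\ \sum_{i=1}^n f_i(x)\,,
\end{equation}
in which $n\ge2$ and $f_i$ is known to agent $i$ only. Each $f_i$ is $\sigma$-strongly convex and $L$-smooth. We write $\kappa=L/\sigma$, and $x^\star$ for the minimizer. The simplest instance is network averaging, where $f_i(x)=\frac12\NRM{x-c_i}^2$ and $x^\star$ is the mean $\bar c$ of the $c_i$. Performance is measured in physical time: a method has \emph{rate} $\gamma$, or \emph{time scale} $1/\gamma$, if its distance to $x^\star$ at time $t$ is $O(e^{-\gamma t})$.

\subsection{Networks with heterogeneous delays}

The agents are the vertices of a connected undirected graph $G=(V,E)$. We work in the model of Even, Hendrikx and Massouli\'e \cite{EHM}, where agents share a clock and know the following bounds.

\begin{hyp}[\textbf{Delays}]\label{hyp:delays}
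A message crosses edge $(ij)$ in time at most $\tau_{ij}>0$. Agent $i$ evaluates a gradient in time at most $\tau_i^\comp\ge0$.
\end{hyp}

Let $d_{ij}$ be the shortest-path distance for the lengths $\tau_{ij}$. Let $D=\max_{i,j}d_{ij}$ and $\tau^\comp_{\max}=\max_i\tau_i^\comp$, and let $\tau_{\max}$ be the largest of all the delays.

\begin{defn}[\textbf{Weighted Laplacian}]
For weights $\nu_{ij}\ge0$, $\Delta_G(\nu)$ is the symmetric matrix of the form $z\mapsto\sum_{(ij)\in E}\nu_{ij}(z_i-z_j)^2$. Its second smallest eigenvalue is written $\lambda_2(\nu)$.
\end{defn}

The main results of \cite{EHM} are an \emph{asynchronous speedup}. Take activation intensities $p_{ij}$ and step sizes
\begin{equation}\label{eq:K}
K_{ij}\le\frac{p_{ij}}{1+\sum_{(kl)\sim(ij)}p_{kl}(\tau_{ij}+e\tau_{kl})}\,,
\end{equation}
where the sum is over the edges that meet $(ij)$. Theorems 1 and 3 of \cite{EHM} give time scales of order
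\begin{equation}\label{eq:old}
\lambda_2(K)^{-1}+\tau_{\max}\qquad\text{and}\qquad\kappa\,\lambda_2(K)^{-1}+\tau_{\max}
\end{equation}
for averaging and for \eqref{eq:pb} respectively, the latter with gradients of Fenchel conjugates.\footnote{The eigengap estimate behind the second bound \cite[Lemma 5]{EHM} also involves the smallest computation step size, which does not appear in the stated rate. Our comparisons with \eqref{eq:old} concern the communication delays.} The benchmark proposed there is
\begin{equation}\label{eq:diam}
\sqrt\kappa\,(D+\tau^\comp_{\max})\,,
\end{equation}
the time scale of Nesterov's method run by a coordinator over a shortest-path tree. Two questions remain. Can gossip be accelerated under heterogeneous delays? And \textbf{what is the best possible rate on a given network?}

\subsection{Contributions}

\textbf{\emph{(i)}} Section~\ref{sec:gossip} introduces \emph{Windowed Gossip}. For any weights satisfying the local condition $\sum_j\nu_{ij}\tau_{ij}^2\le1$, it averages on the time scale $O(\lambda_2(\nu)^{-1/2})$. For every $K$ as in \eqref{eq:K}, the choice $\nu_{ij}=K_{ij}/\tau_{ij}$ makes this
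\[
O\Big(\min\Big\{\lambda_2(K)^{-1},\ \sqrt{\tau_{\max}/\lambda_2(K)}\Big\}\Big).
\]

\textbf{\emph{(ii)}} Section~\ref{sec:optim} solves \eqref{eq:pb} on the time scale $O\big(\sqrt\kappa\,(\lambda_2(\nu)^{-1/2}+\tau^\comp_{\max})\big)$ with primal gradients. Each edge carries one message at a time in each direction, and each agent evaluates one gradient at a time. Both results come from two energy inequalities proved in Section~\ref{sec:energy}.

\textbf{\emph{(iii)}} Section~\ref{sec:optimal} determines the optimal rate $\gamma^\star$ on every network. When computations are instantaneous, $\gamma^\star$ \emph{equals} a threshold $\gamma_\comm$ defined by a convex interpolation problem. In general, for $\kappa\ge2$,
\begin{equation}\label{eq:main}
\frac1{\gamma^\star}\asymp\frac1{\gamma_\comm}+\Psi_\kappa(\tau^\comp)\,,\qquad
\Psi_\kappa(t)=\inf\Big\{\theta>0:\ \frac1n\sum_{i=1}^n\cosh\frac{t_i}\theta\le1+\frac1\kappa\Big\}.
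\end{equation}
Throughout, $\asymp$ hides universal constants, and $C$ denotes a universal constant that may change from line to line.

\textbf{\emph{(iv)}} Section~\ref{sec:geom} gives a closed form for the order of $\gamma^\star$ on trees. It also shows that pairwise gossip with suitable weights is always within a factor $O(\ln n)$ of optimal. In particular, \eqref{eq:diam}, stated as a lower bound in \cite[Equation (3)]{EHM}, is one only in the worst case over networks. On a given network it can be beaten by an unbounded factor.

\section{Related works}

\subsection{Optimal rates in decentralized optimization}
Scaman et al.\ \cite{SBBLM} found the optimal complexity of synchronous gossip methods as a function of $\kappa$ and of the eigengap. Kovalev, Salim and Richt\'arik \cite{KSR} attained it with primal gradients. The matching lower bound splits Nesterov's chain function \cite{Nes} between two groups of agents, as in \cite{AS}, and is proved on paths. The diameter lower bound of \cite{SBBLM} holds on all graphs, but it concerns the condition number of the sum. Tyurin and Richt\'arik \cite{TR} obtain optimal time complexities under heterogeneous delays, using spanning trees and a pivot agent; see \cite{Tyu} for bandwidth constraints. For heterogeneous functions, \cite{TR} assumes smoothness of the average only, and its bounds are governed by $D+\tau^\comp_{\max}$. Under the local regularity assumed here and in \cite{EHM}, we know of no earlier determination of the optimal rate network by network.

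\subsection{Acceleration, asynchrony and delays}
Randomized gossip \cite{BGPS} was accelerated in \cite{Cont,NO} for instantaneous operations. Asynchronous stochastic gradient descent on graphs is analyzed in \cite{EKM}, and acceleration for a single function with a fixed gradient delay in \cite{DREAM}. The algorithm closest to ours is the multi-timescale primal-dual method of Zhang and Jaillet \cite{ZJ}. It updates each dual block at its own period, from sums of primal iterates over windows. Its rates are sublinear, concern nonsmooth objectives, and depend on averages of the periods.

Several of our tools come from control theory. Passivity and scattering variables are a classical remedy for delays \cite{ASp}, and were brought to distributed optimization in \cite{HCIL}; see also the circuit viewpoint of \cite{BPRS}. Exponentially weighted quadratic inequalities are used in \cite{LRP}. Analytic interpolation is used in \cite{ZWLCG} to synthesize distributed algorithms within a prescribed class. The new step in our lower bound is to turn the dual of an interpolation problem with delay constraints into an instance that is hard for all black-box procedures.

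\section{Windowed Gossip for Network Averaging}\label{sec:gossip}

\subsection{The algorithm}
Agent $i$ holds a variable $x_i(t)$, equal to an initial value $x_i^0$ for $t<0$. Each edge cuts time into windows whose length is its own delay. Its endpoints exchange their means over these windows, and use them to form a \emph{current} $J_{ij}(t)$ as in Algorithm~\ref{algo:edge}. The sum in \eqref{eq:J} plays the role of a Lagrange multiplier, and the remaining terms provide damping. We set $J_i=\sum_jJ_{ij}$.

\begin{algorithm}[ht]
\caption{Windowed Gossip, edge $(ij)$ of weight $w_{ij}>0$, seen from $i$}\label{algo:edge}
\begin{algorithmic}[1]
\STATE Let $\bar x_i^k$ denote the mean of $x_i$ over $[k\tau_{ij},(k+1)\tau_{ij})$.
\FOR{$k=0,1,\ldots$}
\STATE At time $(k-1)\tau_{ij}$, send $\bar x_i^{k-2}$ to $j$.
\STATE For $t\in[k\tau_{ij},(k+1)\tau_{ij})$, use
\begin{equation}\label{eq:J}
J_{ij}(t)=w_{ij}\tau_{ij}\Big(\sum_{\ell=0}^{k-2}(\bar x_i^\ell-\bar x_j^\ell)+8x_i(t)-4\bar x_i^{k-2}-4\bar x_j^{k-2}\Big).
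\end{equation}
\ENDFOR
\end{algorithmic}
\end{algorithm}

All parameters derive from weights $\nu$ and one time parameter $\theta>0$:
\begin{equation}\label{eq:param}
\gamma=\frac1{400\,\theta}\,,\qquad w_{ij}=\frac{\sigma\theta}2\,\nu_{ij}\,1_{\{\tau_{ij}\le2\theta\}}\,.
\end{equation}
Edges with $w_{ij}=0$ are not used. Operations at negative times involve initial values only, and last at most $2\theta$. The output of agent $i$ is the moving average defined by $\dot y_i=2\gamma(x_i-y_i)$, with $y_i=x_i^0$ for $t\le0$.

For averaging we take $\sigma=L=1$ and $x_i^0=c_i$, and agent $i$ keeps
\begin{equation}\label{eq:avg}
x_i(t)-c_i+J_i(t)=0\,.
\end{equation}
This equation is linear in $x_i(t)$, with a positive scalar coefficient. Its solution changes only when a window of an incident edge ends, so the algorithm consists of discrete updates.

\subsection{Convergence guarantees}
We identify a vector of $\R^d$ with its $n$ stacked copies.

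\begin{thm}[\textbf{Windowed Gossip}]\label{thm:avg}
Assume that $\sum_j\nu_{ij}\tau_{ij}^2\le1$ for all $i$, and that $\theta^2\lambda_2(\nu)\ge2$. Then for all $t\ge0$,
\[
\NRM{y(t)-\bar c}^2\le2e^{-t/(200\theta)}\NRM{c-\bar c}^2.
\]
\end{thm}

A purely local choice of weights is $\nu_{ij}=1/(\max(\deg i,\deg j)\,\tau_{ij}^2)$. As usual for accelerated methods, and unlike in \cite{EHM}, the updates also require a lower bound on the eigengap. The next statement compares Theorem~\ref{thm:avg} with \eqref{eq:old}.

\begin{prop}\label{prop:compare}
If $K$ satisfies \eqref{eq:K}, then $\nu_{ij}=K_{ij}/\tau_{ij}$ satisfies $\sum_j\nu_{ij}\tau_{ij}^2\le1$ and
\[
\lambda_2(\nu)\ge\max\big\{\lambda_2(K)/\tau_{\max},\ \lambda_2(K)^2/8\big\}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:K}, $K_{ij}\tau_{ij}\le p_{ij}\tau_{ij}/\sum_lp_{il}\tau_{il}$, so $\sum_jK_{ij}\tau_{ij}\le1$. The first bound on $\lambda_2(\nu)$ is immediate. Let $\lambda=\lambda_2(K)>0$. The edges with $\tau_{ij}>4/\lambda$ have total $K$-weight at most $\lambda/4$ at each vertex. Deleting them therefore lowers the eigengap by at most $\lambda/2$. On the other edges, $\nu_{ij}\ge\lambda K_{ij}/4$.
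\end{proof}

On a path with equal delays $\tau$, for example, the time scale drops from order $n^2\tau$ to order $n\tau$.

\subsection{Proof of Theorem~\ref{thm:avg}}
For signals $u,v$, let $\ps{u,v}_T=\int_0^Te^{2\gamma t}\ps{u(t),v(t)}\dd t$ and $\NRM u_T^2=\ps{u,u}_T$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\NRM{y(T)-x^\star}^2\le e^{-2\gamma T}\big(\NRM{x^0-x^\star}^2+2\gamma\NRM{x-x^\star}_T^2\big).
\end{equation}
We apply Proposition~\ref{prop:net} of the next section with $\sigma_i=1$, $L_i=2$, $x^\star=\bar c$ and $J^\star=c-\bar c$. By \eqref{eq:avg}, $J-J^\star=-(x-\bar c)$. Hence $\frac58\NRM{x-\bar c}_T^2\le\frac3{100\gamma}\NRM{c-\bar c}^2$, and \eqref{eq:jensen} concludes. \qed

\section{Energy inequalities for delayed communications and computations}\label{sec:energy}

\subsection{Algorithm and assumptions}
Let $\phi_i=f_i-\frac\sigma2\NRM\cdot^2$, which is convex and $L$-smooth. As in \cite{SBBLM}, strong convexity may be moved between agents. We fix \emph{shares} $\pi_i\ge1/2$ with $\sum_i\pi_i=n$, and set
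\[
\sigma_i=\pi_i\sigma\,,\qquad L_i=L+\sigma_i\,,\qquad g_i^\star=\nabla\phi_i(x^\star)+\sigma_ix^\star .
\]
Then $\sum_ig_i^\star=0$. We keep the parameters \eqref{eq:param}, and consider three conditions:
\begin{align}
&\textstyle\sum_j\nu_{ij}\tau_{ij}^2\le\pi_i&&\text{for all }i,\tag{C1}\label{C1}\\
&\textstyle\theta^2z^\top\Delta_G(\nu)z\ge\sum_i(\kappa+\pi_i)z_i^2&&\text{for all }z\perp\one,\tag{C2}\label{C2}\\
&\tau_i^\comp\le h_i:=\theta\sqrt{\pi_i/(\kappa+\pi_i)}&&\text{for all }i.\tag{C3}\label{C3}
\end{align}

Algorithm~\ref{algo:node} builds a substitute $g_i(t)$ for $\nabla\phi_i(x_i(t))+\sigma_ix_i(t)$ out of delayed gradients. It queries $\nabla\phi_i$ at a forecast of $y_i$. Condition \eqref{C3} ensures that each gradient is ready when it is needed.

\begin{algorithm}[ht]
\caption{Local computations at agent $i$}\label{algo:node}
\begin{algorithmic}[1]
\STATE Let $\beta=1-e^{-2\gamma h_i}$ and $y^k=y_i((k+1)h_i)$. Let $m^k$ be the mean of $x_i$ over $[kh_i,(k+1)h_i)$ for the weight $e^{2\gamma t}$, so that $y^k=(1-\beta)y^{k-1}+\beta m^k$.
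\FOR{$k=0,1,\ldots$}
\STATE At time $(k-1)h_i$, start evaluating $\nabla\phi_i$ at $z^k=(1-\beta)^2y^{k-2}+\beta(2-\beta)m^{k-2}$.
\STATE For $t\in[kh_i,(k+1)h_i)$, use $g_i(t)=\sigma_ix_i(t)+\nabla\phi_i(z^k)+12L\beta\,(x_i(t)-m^{k-1})$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{The two inequalities and their proofs}
Both inequalities hold for an \emph{arbitrary} locally bounded signal $x$ that equals $x^0$ at negative times. For stacked vectors, let $|z|_\sigma^2=\sum_i\sigma_i\NRM{z_i}^2$. Define $|z|_L$ and $|z|_{1/L}$ in the same way, with weights $L_i$ and $1/L_i$.

\begin{prop}[\textbf{Communications}]\label{prop:net}
Assume \eqref{C1} and \eqref{C2}, and let $\sum_iJ_i^\star=0$. For all $T\ge0$,
\begin{align*}
\ps{J-J^\star,x-x^\star}_T\ge&-\sum_i\Big(\frac{\sigma_i}4\NRM{x_i-x^\star}_T^2+\frac1{4L_i}\NRM{J_i-J_i^\star}_T^2\Big)\\
&-\frac1{50\gamma}\big(|x^0-x^\star|_\sigma^2+|J^\star|_{1/L}^2\big).
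\end{align*}
\end{prop}

\begin{proof}
The currents are invariant under translation of $x$, so we may take $x^\star=0$. Sums over $e=(ij)$ run over the edges in use, for which $\gamma\tau_e\le1/200$. Let $\alpha_e=8w_e\tau_e$ and $\tilde J=J-J^\star$.

\subsubsection*{Step 1: decomposition of the currents}
By \eqref{C1}, the edges with $\tau_e>2\theta$ contribute at most $\sum_i\pi_iz_i^2/(2\theta^2)$ to $z^\top\Delta_G(\nu)z$. Therefore \eqref{C1} and \eqref{C2} give
\begin{equation}\label{eq:two}
\gamma\sum_j\alpha_{ij}\tau_{ij}\le\frac{\sigma_i}{100}\,,\qquad
\sum_ew_e\NRM{z_i-z_j}^2\ge100\gamma|z|_L^2\quad\text{if }\sum_iz_i=0 .
\end{equation}
In particular, the edges in use connect $V$. Define $Z(t)$ by $\sum_iZ_i(0)=0$, $\Delta_G(w)Z(0)=-J^\star$ and $\dot Z_i=x_i-\frac1n\sum_jx_j$. Let $u_{ij}=Z_i-Z_j$, $\cD=\sum_ew_e\NRM{u_e}^2$ and $\xi_e=(x_i+x_j)/2$. For $t\in[k\tau_e,(k+1)\tau_e)$, put
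\[
Q_e(t)=\int_{(k-1)\tau_e}^t\xi_e+\frac{(k+1)\tau_e-t}{\tau_e}\int_{(k-2)\tau_e}^{(k-1)\tau_e}\xi_e\,.
\]
Define $S_e$ by the same formula with $\NRM{\xi_e}^2$ in place of $\xi_e$, and let $\cS=\sum_e\alpha_eS_e$. These functions are absolutely continuous, and $\dot Q_e=\xi_e-\bar\xi_e^{\,k-2}$. The kernel defining them has mass $2\tau_e$. Jensen's inequality gives
\[
\NRM{Q_e}^2\le2\tau_eS_e\,,\qquad\dot S_e\le\NRM{\xi_e}^2-\NRM{\bar\xi_e^{\,k-2}}^2\le2\ps{\dot Q_e,\xi_e}\,.
\]
With $t'=\max\{(k-1)\tau_e,0\}$, Equation \eqref{eq:J} reads
\begin{equation}\label{eq:dec}
\tilde J_i=\sum_j\big(w_{ij}u_{ij}+r_{ij}+\alpha_{ij}\dot Q_{ij}\big),\qquad
r_{ij}(t)=w_{ij}\Big(4\tau_{ij}\dot u_{ij}(t)-\int_{t'}^t\dot u_{ij}\Big).
\end{equation}
Here $u$ and $r$ are antisymmetric in $(i,j)$, and $Q$ is symmetric. Since $t-t'\le2\tau_e$, Minkowski's inequality bounds the norm $\NRM\cdot_T$ of the last integral by $2\tau_ee^{2\gamma\tau_e}\NRM{\dot u_e}_T\le3\tau_e\NRM{\dot u_e}_T$. Thus $\NRM{r_e}_T\le7w_e\tau_e\NRM{\dot u_e}_T$, and
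\begin{equation}\label{eq:r}
\ps{r_e,\dot u_e}_T\ge w_e\tau_e\NRM{\dot u_e}_T^2\ge4\gamma\NRM{r_e}_T^2/w_e\,.
\end{equation}

\subsubsection*{Step 2: a Lyapunov function}
Let $B(z)=\sum_e\alpha_e\ps{Q_e,z_i+z_j}$. By Cauchy--Schwarz and \eqref{eq:two}, $|B(z)|\le\frac15\sqrt{\cS/\gamma}\,|z|_\sigma$. In particular $2\gamma|B(Z)|\le\frac1{25}\sqrt{\cS\cD}$, so
\[
\cL:=\tfrac12\cD+\cS+2\gamma B(Z)\qquad\text{satisfies}\qquad0\le\cL\le\tfrac58\cD+\tfrac98\cS\,.
\]
Pairing \eqref{eq:dec} with $x$ and with $Z$ gives
\begin{align*}
\ps{\tilde J,x}&\ge\tfrac12\dot\cD+\dot\cS+\textstyle\sum_e\ps{r_e,\dot u_e}\,,\\
\ps{\tilde J,Z}&=\cD+\textstyle\sum_e\ps{r_e,u_e}+\frac{\dd}{\dd t}\big[B(Z)\big]-B(\dot Z)\,.
\end{align*}
We add $2\gamma$ times the second line to the first. Since $\sigma_i\ge\sigma/2$ and $\sum_i\sigma_i=n\sigma$, we have $|\dot Z|_\sigma\le(1+\sqrt2)|x|_\sigma$. The cross terms are then bounded as follows:
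\begin{align*}
2\gamma|B(\dot Z)|&\le\sqrt{\gamma\cS}\,|x|_\sigma\le\tfrac{15}4\gamma\cS+\tfrac1{15}|x|_\sigma^2\,,\\
2\gamma|\ps{\tilde J,Z}|&\le\tfrac14|\tilde J|_{1/L}^2+4\gamma^2|Z|_L^2\le\tfrac14|\tilde J|_{1/L}^2+\tfrac12\gamma\cD\,,\\
2\gamma\textstyle\sum_e|\ps{r_e,u_e}|&\le\tfrac14\gamma\cD+4\gamma\textstyle\sum_e\NRM{r_e}^2/w_e\,.
\end{align*}
Using also $\frac54\gamma\cD\ge2\gamma\cL-\frac94\gamma\cS$, we obtain
\begin{equation}\label{eq:lyap}
\ps{\tilde J,x}+\tfrac14|\tilde J|_{1/L}^2+\tfrac1{15}|x|_\sigma^2+6\gamma\cS\ \ge\ \dot\cL+2\gamma\cL+\sum_e\Big(\ps{r_e,\dot u_e}-\frac{4\gamma}{w_e}\NRM{r_e}^2\Big).
\end{equation}

\subsubsection*{Step 3: integration}
Integrate \eqref{eq:lyap} against $e^{2\gamma t}$ over $[0,T]$. By \eqref{eq:r} and $\cL\ge0$, the right side gives at least $-\cL(0)$. Since $S_e(t)\le\int_{t-3\tau_e}^t\NRM{\xi_e}^2$, Fubini's theorem and \eqref{eq:two} give
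\[
6\gamma\int_0^Te^{2\gamma t}\cS\,\dd t\le\frac1{10}\Big(\int_0^Te^{2\gamma t}|x|_\sigma^2\,\dd t+\frac3{200\gamma}|x^0|_\sigma^2\Big).
\]
Finally, \eqref{eq:two} gives $\cS(0)\le|x^0|_\sigma^2/(100\gamma)$. Together with $\cD(0)=-\ps{J^\star,Z(0)}$, it also gives $\cD(0)\le|J^\star|_{1/L}^2/(100\gamma)$. Collecting the terms proves the claim.
\end{proof}

\begin{prop}[\textbf{Computations}]\label{prop:node}
For all $T\ge0$, Algorithm~\ref{algo:node} satisfies
\[
\ps{g_i-g_i^\star,x_i-x^\star}_T\ge\frac{\sigma_i}2\NRM{x_i-x^\star}_T^2+\frac1{4L_i}\NRM{g_i-g_i^\star}_T^2-\frac L{2\gamma}\NRM{x_i^0-x^\star}^2 .
\]
\end{prop}

\begin{proof}
We drop the index $i$, except in $\sigma_i$ and $L_i$. After a translation and the subtraction of an affine function, we may assume $x^\star=0$, $\phi(0)=0$ and $\nabla\phi(0)=0$. We may also assume that $T$ is a multiple of $h$. Indeed, setting $x=0$ after $T$ leaves $g$ unchanged before $T$, and makes the integrand $\ps{g,x}-\frac{\sigma_i}2\NRM x^2-\frac1{4L_i}\NRM g^2$ nonpositive after $T$.

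Let $p^k=\nabla\phi(z^k)$. Smoothness and convexity give
\begin{align*}
\phi(y^k)&\le\phi(z^k)+\ps{p^k,y^k-z^k}+\tfrac L2\NRM{y^k-z^k}^2,\\
\phi(y^{k-1})&\ge\phi(z^k)+\ps{p^k,y^{k-1}-z^k},\\
0&\ge\phi(z^k)-\ps{p^k,z^k}+\tfrac1{2L}\NRM{p^k}^2.
\end{align*}
As in the usual analysis of Nesterov's method, subtract $1-\beta$ times the second line and $\beta$ times the third from the first:
\begin{equation}\label{eq:three}
\beta\ps{p^k,m^k}\ge\phi(y^k)-(1-\beta)\phi(y^{k-1})+\tfrac\beta{2L}\NRM{p^k}^2-\tfrac L2\NRM{y^k-z^k}^2 .
\end{equation}
Let $\delta^k=m^k-m^{k-1}$, so that $\delta^{-1}=0$. Then $y^k-z^k=\beta\delta^k+\beta(2-\beta)\delta^{k-1}$, whose squared norm is at most $\beta^2(3\NRM{\delta^k}^2+6\NRM{\delta^{k-1}}^2)$.

On window $k$, set $p(t)=p^k$ and $v(t)=x(t)-m^{k-1}$, and let $\omega_k$ be the integral of $e^{2\gamma t}$. We have $(1-\beta)\omega_k=\omega_{k-1}$, $(1-\beta)\omega_0=\beta/(2\gamma)$ and $\beta\le1/200$. By Jensen's inequality, $\sum_k\omega_k\NRM{\delta^k}^2\le\NRM v_T^2$ and $\sum_k\omega_k\NRM{m^k}^2\le\NRM x_T^2$, where $0\le k<T/h$. Summing \eqref{eq:three} with weights $\omega_k/\beta$ yields
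\[
\ps{p,x}_T\ge\frac1{2L}\NRM p_T^2-5L\beta\NRM v_T^2-\frac{\phi(x^0)}{2\gamma}\,.
\]
Next, the identity $2\ps{v,x}=\NRM v^2+\NRM x^2-\NRM{m^{k-1}}^2$ yields
\[
2\ps{v,x}_T\ge\NRM v_T^2-\frac\beta{1-\beta}\Big(\NRM x_T^2+\frac{\NRM{x^0}^2}{2\gamma}\Big).
\]
Recall that $g=\sigma_ix+p+12L\beta v$. Since $7L\beta^2\le28L\gamma^2h^2\le\sigma_i/4$ and $\phi(x^0)\le\frac L2\NRM{x^0}^2$, we get
\[
\ps{g,x}_T\ge\frac{3\sigma_i}4\NRM x_T^2+\frac1{2L}\NRM p_T^2+L\beta\NRM v_T^2-\frac L{2\gamma}\NRM{x^0}^2 .
\]
To conclude, Cauchy--Schwarz and $144\beta\le2$ give $\NRM g^2\le4L_i\big(\frac{\sigma_i}4\NRM x^2+\frac1{2L}\NRM p^2+L\beta\NRM v^2\big)$.
\end{proof}

\section{Accelerated decentralized optimization}\label{sec:optim}

\subsection{Windowed Decentralized Optimization}
Every edge in use runs Algorithm~\ref{algo:edge}, every agent runs Algorithm~\ref{algo:node}, and agent $i$ keeps
\begin{equation}\label{eq:wdo}
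g_i(t)+J_i(t)=0\,.
\end{equation}
Like \eqref{eq:avg}, this defines a piecewise constant $x_i(t)$ explicitly. We call the resulting method \emph{WDO}.

\subsection{Convergence guarantees}

\begin{thm}[\textbf{Windowed Decentralized Optimization}]\label{thm:wdo}
Under \eqref{C1}--\eqref{C3}, the output of WDO satisfies, for all $t\ge0$,
\[
\NRM{y(t)-x^\star}^2\le9\,C_0\,e^{-t/(200\theta)},\qquad C_0=\sum_i\Big((\kappa+\pi_i)\NRM{x_i^0-x^\star}^2+\frac{\NRM{g_i^\star}^2}{\sigma L_i}\Big).
\]
In particular, if $\sum_j\nu_{ij}\tau_{ij}^2\le1$ for all $i$, this holds with $\pi_i=1$ and any
\[
\theta\ge\sqrt{\kappa+1}\,\max\big\{\lambda_2(\nu)^{-1/2},\ \tau^\comp_{\max}\big\}.
\]
\end{thm}

By Proposition~\ref{prop:compare}, the term $\kappa/\lambda_2(K)$ of \eqref{eq:old} becomes $\sqrt\kappa\min\{\lambda_2(K)^{-1},\sqrt{\tau_{\max}/\lambda_2(K)}\}$. With $\pi_i=1$, each agent uses $O(\sqrt\kappa\ln(C_0/\eps))$ gradients to reach precision $\eps$.

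Unequal shares give more, because they let the network lend strong convexity to its stragglers. Write $\rms(t)=(\frac1n\sum_it_i^2)^{1/2}$, and define $r_G$ by
\begin{equation}\label{eq:rG}
r_G^2=\max\Big\{\frac1{2n^2}\sum_{i,j}\NRM{\Phi_i-\Phi_j}^2:\ \Phi_i\in\R^n,\ \NRM{\Phi_i-\Phi_j}\le d_{ij}\Big\}\le\frac1{2n^2}\sum_{i,j}d_{ij}^2\,.
\end{equation}

\begin{prop}[\textbf{Global tuning}]\label{prop:tuning}
On every network, there are weights and shares that satisfy \eqref{C1}--\eqref{C3} with
\[
\theta=9\Big(\sqrt\kappa\,\big(r_G+\rms(\tau^\comp)\big)+D+\tau^\comp_{\max}\Big).
\]
\end{prop}

The proof is in Appendix~\ref{app:tuning}. Up to a constant, pairwise gossip is thus never slower than the coordinated benchmark \eqref{eq:diam}. Moreover, $\sqrt\kappa$ now multiplies only mean-square quantities.

\subsection{Proof of Theorem~\ref{thm:wdo}}
Take $J^\star=-g^\star$, so that $J-J^\star=-(g-g^\star)$ by \eqref{eq:wdo}. Add the inequality of Proposition~\ref{prop:net} to those of Proposition~\ref{prop:node} for all $i$. The inner products cancel, and so do the terms with coefficient $1/(4L_i)$. What remains implies $\frac14\sum_i\sigma_i\NRM{x_i-x^\star}_T^2\le\sigma C_0/(2\gamma)$. Since $\sigma_i\ge\sigma/2$, we get $2\gamma\NRM{x-x^\star}_T^2\le8C_0$, and \eqref{eq:jensen} concludes. \qed

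\section{The optimal rate on every network}\label{sec:optimal}

\subsection{Black-box procedures and causal filters}
We use the span model of \cite{SBBLM}, adapted to Assumption~\ref{hyp:delays}. As there, the $f_i$ are defined on a separable Hilbert space. Our upper bounds hold in every dimension. In this section, some of the $\tau_{ij}$ may be zero.

\begin{defn}[\textbf{Optimal rate}]
The \emph{memories} $\cX_i(t)$, $t\ge0$, are the smallest closed subspaces that are nondecreasing in $t$ and satisfy
\[
\cX_j(t)\subset\cX_i(t+d_{ij})\,,\qquad\nabla f_i(\cX_i(t))\subset\cX_i(t+\tau_i^\comp)\,.
\]
A \emph{black-box procedure} outputs points $y_i(t)\in\cX_i(t)$. The optimal rate $\gamma^\star$ is the supremum of the $\gamma$ for which some procedure achieves $\NRM{y(t)-x^\star}=O(e^{-\gamma t})$ on every instance.
\end{defn}

WDO started from $x^0=0$ is such a procedure, after a shift of time by $2\theta$. For $\kappa>1$, set
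\[
\mu=\sqrt{\sigma L}\,,\qquad\rho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\,,\qquad\Pi=\frac1n\one\one^\top,\qquad\Sigma=2\Pi-I\,.
\]
For a matrix function $M$, let $\NRM M_{(\gamma)}=\sup_{\Re s=-\gamma}\NRM{M(s)}$, in operator norm.

\begin{defn}[\textbf{Causal filters}]
A \emph{causal filter} is a finite sum $M(s)=\sum_\ell M_\ell e^{-st_\ell}$, with $t_\ell>0$ and $M_\ell\in\R^{n\times n}$, such that $(M_\ell)_{ij}=0$ whenever $t_\ell<d_{ij}$. We define
\[
N(\gamma)=\inf\big\{\NRM M_{(\gamma)}:\ M\text{ causal},\ M(0)=\Sigma\big\},\qquad\gamma_\comm=\sup\{\gamma>0:\ N(\gamma)<1/\rho\}.
\]
\end{defn}

Thus $N(\gamma)$ is the infimum of a norm over an affine space, and it depends only on the distances $d_{ij}$. The filters $\Sigma e^{-st}$ with $t>D$ show that $\gamma_\comm>0$.

\subsection{Optimality guarantees}

\begin{thm}[\textbf{Exact rate for communication delays}]\label{thm:exact}
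Let $\kappa>1$ and $\tau^\comp=0$. On every network, $\gamma^\star=\gamma_\comm$.
\end{thm}

\begin{thm}[\textbf{Optimal rate for arbitrary delays}]\label{thm:full}
Let $\kappa\ge2$, and let $\Psi_\kappa$ be as in \eqref{eq:main}. On every network,
\[
\max\Big\{\frac1{\gamma_\comm},\ \frac{\Psi_\kappa(\tau^\comp)}6\Big\}\le\frac1{\gamma^\star}\le C\Big(\frac1{\gamma_\comm}+\Psi_\kappa(\tau^\comp)\Big).
\]
\end{thm}

The function $\Psi_\kappa$ is an Orlicz norm. Elementary bounds on $\cosh$ give
\begin{equation}\label{eq:psi}
\max\Big\{\sqrt{\kappa/2}\ \rms(t),\ \frac{\max_it_i}{\ln(4n)}\Big\}\le\Psi_\kappa(t)\le\sqrt\kappa\ \rms(t)+\max_it_i\,.
\end{equation}

Both upper bounds use the following consequence of Plancherel's theorem. Let $M$ be the Laplace transform of a matrix measure on $\R^+$ that has a finite exponential moment of some order greater than $\gamma$. Write $Mb$ for the convolution of this measure with a signal $b$ that vanishes at negative times. Then, for every constant $b^\star$,
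\begin{equation}\label{eq:planch}
\NRM{Mb-M(0)b^\star}_T\le\NRM M_{(\gamma)}\NRM{b-b^\star}_T+O(1)\,.
\end{equation}
Here and below, $O(1)$ may depend on the instance but not on $T$.

\subsection{Proof of Theorem~\ref{thm:exact}}
Step 1 attains every rate below $\gamma_\comm$. Steps 2 to 4 build a hard quadratic instance from the dual of the problem that defines $N$.

\subsubsection*{Step 1: an algorithm}
Let $M$ be causal, with $M(0)=\Sigma$ and $\NRM M_{(\gamma)}<1/\rho$. Consider the delayed Peaceman--Rachford iteration
\[
a=Mb\,,\qquad x_i+\nabla f_i(x_i)/\mu=a_i\,,\qquad b_i=x_i-\nabla f_i(x_i)/\mu\,,
\]
with $b=0$ at negative times. It is a black-box procedure, since $x_i(t)$ is a limit of gradient steps in the closed space $\cX_i(t)$. Let $a_i^\star,b_i^\star=x^\star\pm\nabla f_i(x^\star)/\mu$, so that $a^\star=\Sigma b^\star$. For $\sigma$-strongly convex and $L$-smooth $f_i$, the map $a_i\mapsto b_i$ is $\rho$-Lipschitz \cite{GB}. By \eqref{eq:planch},
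\[
\NRM{a-a^\star}_T\le\rho\NRM M_{(\gamma)}\NRM{a-a^\star}_T+O(1)\,.
\]
Hence $\NRM{x-x^\star}_T=O(1)$, and the moving average $y$ has rate $\gamma$ by \eqref{eq:jensen}. Thus $\gamma^\star\ge\gamma_\comm$.

\subsubsection*{Step 2: duality}
Suppose that $\gamma_\comm<\infty$; in particular, some $d_{ij}$ is positive. Fix $\gamma>\gamma_\comm$ and $h>0$. Let $q=e^{-\gamma h}$ and $\delta_{ij}=\lceil d_{ij}/h\rceil$. The integers $\delta_{ij}$ are symmetric and satisfy the triangle inequality.

Let $\cA$ be the space of complex matrix polynomials $P$ such that $z^{\delta_{ij}}$ divides $P_{ij}$. Let $N_h$ be the infimum of $\sup_{|z|=1}\NRM{P(z)}$ over the \emph{feasible} $P$, meaning $P\in\cA$ and $P(q)=\Sigma$. Taking real parts of coefficients preserves feasibility and does not increase this norm. For real feasible $P$ and $\eta>0$, the function $e^{-s\eta}P(qe^{-sh})$ is a causal filter. Letting $\eta\to0$ gives $N_h\ge N(\gamma)\ge1/\rho>1$.

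By the Hahn--Banach and Riesz theorems, there is a matrix measure $W$ on the unit circle, of total trace norm one, such that $P\mapsto\int{\rm tr}(P\,\dd W^*)$ equals $N_h$ on feasible $P$ and vanishes on $\{P\in\cA:P(q)=0\}$. In particular,
\begin{equation}\label{eq:annih}
\int z^t(z-q)\,\dd\overline{W_{ij}}=0\qquad\text{for all integers }t\ge\delta_{ij}\,.
\end{equation}
By the F.\ and M.\ Riesz theorem, a measure that annihilates all positive powers of $z$ is absolutely continuous. So $W$ has a density for the uniform measure, which we also call $W$. The problem is invariant under transposition. Replacing $W$ by $(W+W^\top)/2$, we may therefore assume $W=W^\top$.

Let $P\in H^\infty$ now be a weak$^*$ limit point of a minimizing sequence. It satisfies the divisibility constraints, $P(q)=\Sigma$, $\NRM P_\infty\le N_h$ and $\int{\rm tr}(PW^*)=N_h$. The polar decomposition gives $W=UY^*$, with $UU^*=(WW^*)^{1/2}$ and $YY^*=(W^*W)^{1/2}$. For the Hilbert--Schmidt norm, $U$ and $Y$ have $L^2$ norm at most one. Therefore
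\[
N_h=\int{\rm tr}(PYU^*)\le\NRM{PY}_{L^2}\NRM U_{L^2}\le N_h\,.
\]
The equality case of Cauchy--Schwarz and the symmetry of $W$ give
\begin{equation}\label{eq:slack}
PY=N_hU\neq0\,,\qquad UU^*=(YY^*)^\top .
\end{equation}

\subsubsection*{Step 3: orthogonality}
View the rows $U_i,Y_i$ as elements of $\cH=L^2(\{|z|=1\};\mathbb C^n)$. Put $\alpha_i=(z-q)U_i$ and $\beta_i=(z-q)Y_i$. Equation \eqref{eq:annih} says that $z^t\beta_j\perp U_i$ for $t\ge\delta_{ij}$. By \eqref{eq:slack},
\begin{equation}\label{eq:span}
\alpha_j\in\overline{\rm span}\{z^t\beta_k:\ k\in V,\ t\ge\delta_{jk}\},\qquad\ps{z^t\alpha_j,\alpha_i}=\ps{z^t\beta_i,\beta_j}\,.
\end{equation}
By the first relation and the triangle inequality, $z^t\alpha_j\perp U_i$ for $t\ge\delta_{ij}$ as well. Since $\alpha_i=zU_i-qU_i$, both $z^t\alpha_j$ and $z^t\beta_j$ are orthogonal to $\alpha_i$ for $t>\delta_{ij}$. The second relation in \eqref{eq:span} then gives $z^t\beta_j\perp\beta_i$ for $t>\delta_{ij}$. The first relation now gives $z^t\alpha_j\perp\beta_i$ for $t>\delta_{ij}$.

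In summary, the spaces $\cE_i(t)={\rm span}_{\mathbb C}\{z^{-t}\alpha_i,z^{-t}\beta_i\}$, for $t\in\mathbb Z$, satisfy
\begin{equation}\label{eq:orth}
\cE_i(t)\perp\cE_j(t')\qquad\text{whenever }|t-t'|>\delta_{ij}\,.
\end{equation}
In particular, for fixed $i$ they are mutually orthogonal. Also, $\NRM{\alpha_i}=\NRM{\beta_i}$ by \eqref{eq:span}.

\subsubsection*{Step 4: the hard instance}
Regard $\cH$ as a real Hilbert space. On each $\cE_i(t)$, choose a self-adjoint isometry that exchanges $z^{-t}\alpha_i$ and $z^{-t}\beta_i$. Let $R_i$ be $1/N_h$ times the direct sum of these maps over $t$, extended by zero. Then $R_i$ is self-adjoint and $\NRM{R_i}\le\rho$. Expanding $1/(z-q)$ gives
\begin{equation}\label{eq:geo}
U_i=\sum_{t\ge1}q^{t-1}z^{-t}\alpha_i\,,\qquad Y_i=\sum_{t\ge1}q^{t-1}z^{-t}\beta_i\,,\qquad\text{so that}\quad R_i(N_hU_i)=Y_i\,.
\end{equation}
Let $x^\star=\frac1n\sum_iY_i$ and $A_i=\mu(I-R_i)(I+R_i)^{-1}$. The spectrum of $A_i$ lies in $[\sigma,L]$. Let $f_i$ be a quadratic function with
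\[
\nabla f_i(x)=A_i(x-x^\star)+\mu(x^\star-Y_i)\,.
\]
The sum of the $f_i$ is minimized at $x^\star$.

Let $\cN_i(t)$ be the closed span of the $\cE_j(t')$ with $t'\le t-\delta_{ij}$, and let $\bar\delta=\max_{i,j}\delta_{ij}$. The triangle inequality gives $\cN_j(t)\subset\cN_i(t+\delta_{ij})$. By \eqref{eq:orth}, $\cN_i(t)\perp\cE_i(t')$ for $t'>t$. Hence $R_i$ maps $\cN_i(t)$ into $\bigoplus_{t'\le t}\cE_i(t')\subset\cN_i(t)$. It follows that $A_i$ and $(I+R_i)^{-1}$ also preserve $\cN_i(t)$.

The function $(P-\Sigma)/(z-q)$ belongs to $H^\infty$. Therefore
\[
v_i:=N_hU_i+Y_i-2x^\star=\big((P-\Sigma)Y\big)_i=\sum_j\frac{P_{ij}-\Sigma_{ij}}{z-q}\,\beta_j\ \in\ \cN_i(\bar\delta)\,.
\]
Using \eqref{eq:geo}, we find
\[
(I+R_i)\nabla f_i(0)=\mu\big(R_i(2x^\star-Y_i)-Y_i\big)=-\mu R_iv_i\,.
\]
So $\nabla f_i(0)\in\cN_i(\bar\delta)$, and $\nabla f_i$ preserves $\cN_i(t)$ for all $t\ge\bar\delta$.

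Let $d_{\min}$ be the least positive distance and $h'=h/(1+h/d_{\min})$, so that $\delta_{ij}\le d_{ij}/h'$. By minimality of the memories, $\cX_i(t)\subset\cN_i(\bar\delta+\lfloor t/h'\rfloor)$ for all real $t\ge0$. Take $k=\bar\delta+\lfloor t/h'\rfloor+1$. Both $y_i(t)$ and $v_i$ are orthogonal to $\cE_i(k)$. Projecting $x^\star=(N_hU_i+Y_i-v_i)/2$ on $\cE_i(k)$ gives
\[
\NRM{y_i(t)-x^\star}\ge\tfrac12q^{k-1}\NRM{N_h\alpha_i+\beta_i}\ge\tfrac12q^{k-1}(N_h-1)\NRM{\alpha_i}\,.
\]
Some $\alpha_i$ is nonzero by \eqref{eq:slack}, so $\gamma^\star\le\gamma(1+h/d_{\min})$. Let $h\to0$ and $\gamma\to\gamma_\comm$. \qed

\medskip
For $t\ge\bar\delta$, the spaces $\cN_i(t)$ are also preserved by $\nabla f_i^*$ and by the proximal maps of $f_i$. These stronger oracles therefore cannot beat $\gamma_\comm$ either.

\subsection{Proof of Theorem~\ref{thm:full}}
We first need an explicit constraint on $\gamma_\comm$.

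\begin{lemma}\label{lem:lip}
If $\gamma_\comm<\infty$ and $\varphi\in\R^n$ satisfies $|\varphi_i-\varphi_j|\le d_{ij}$ for all $i,j$, then
\[
\frac1{n^2}\sum_{i,j}\Big(\cosh\big(2\gamma_\comm(\varphi_i-\varphi_j)\big)-1\Big)\le\frac{4\kappa}{(\kappa-1)^2}\,.
\]
The right side is at most $16/\kappa$ when $\kappa\ge2$.
\end{lemma}
\begin{proof}
Let $M$ be causal, with $M(0)=\Sigma$ and $\NRM M_{(\gamma)}<1/\rho$. View $\varphi$ as a diagonal matrix. By causality, $e^{(s+\gamma)\varphi}M(s)e^{-(s+\gamma)\varphi}$ is bounded on $\Re s\ge-\gamma$. On the boundary, it is unitarily conjugate to $M(s)$. The maximum principle gives $\NRM{2F-I}\le1/\rho$ for the rank-one idempotent $F=e^{\gamma\varphi}\Pi e^{-\gamma\varphi}$.

A computation in dimension two gives $\NRM{2F-I}=\NRM F+\sqrt{\NRM F^2-1}$. Thus $\NRM F\le\frac12(\rho+1/\rho)=\frac{\kappa+1}{\kappa-1}$. Finally, $\NRM F^2=n^{-2}\sum_{i,j}\cosh(2\gamma(\varphi_i-\varphi_j))$, and $\gamma$ may be taken arbitrarily close to $\gamma_\comm$.
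\end{proof}

In the rest of the proof, we write $t_i=\tau_i^\comp$.

\subsubsection*{Step 1: the lower bound}
Computation delays can only shrink the memories, so $\gamma^\star\le\gamma_\comm$. Next, form an augmented graph as in \cite{EHM}: attach to each $i$ a new agent $i'$ by an edge of delay $t_i/2$, and make all computations instantaneous. Any instance on this graph defines the instance $(f_i+f_{i'})/2$ on $G$, with the same minimizer. A gradient of this function costs one round trip, of duration $t_i$. So the augmented network can simulate any procedure on $G$, and its threshold $\gamma_\comm$ is at least $\gamma^\star$.

Apply Lemma~\ref{lem:lip} to the augmented network, with $\varphi_i=0$ and $\varphi_{i'}=t_i/2$. We get $\frac1n\sum_i(\cosh(\gamma^\star t_i)-1)\le32/\kappa$. Since $\cosh(u/6)-1\le(\cosh u-1)/36$, it follows that $\Psi_\kappa(\tau^\comp)\le6/\gamma^\star$.

\subsubsection*{Step 2: reducing the gain of the filter}
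Fix $0<\gamma_0<\min\{\gamma_\comm,1/\Psi_\kappa(\tau^\comp)\}$. We will achieve the rate $\gamma=\eps^3\gamma_0$, where $\eps$ is a small enough universal constant. By the maximum principle, some causal $M$ with $M(0)=\Sigma$ has norm at most $1/\rho$ on $\Re s\ge-\gamma_0$. The variable $\zeta=s/(s+2\gamma_0)$ maps this half-plane to the unit disc.

Put $F=\rho\Sigma M$. The function $(F-\rho I)(I-\rho F)^{-1}$ is a contraction and vanishes at $\zeta=0$. By Schwarz's lemma, its norm is at most $|\zeta|$. Writing $I-\rho F=(1-\rho^2)I-\rho(F-\rho I)$, we deduce
\begin{equation}\label{eq:schwarz}
\NRM{M(s)-\Sigma}\le\delta\,\frac{|\zeta|}{1-|\zeta|}\,,\qquad\delta:=\frac1\rho-\rho\le\frac8{\sqrt\kappa}\,.
\end{equation}
Let $\chi(s)=\rho+(1-\rho)\eps^2\gamma_0/(s+\eps^2\gamma_0)$, so that $\chi(0)=1$. Consider $\Re s=-\gamma$. If $|s|\ge\eps\gamma_0$, then $|\chi|\le\rho+2\eps(1-\rho)$, and so $\NRM{\chi M}\le1+2\eps\delta$. Otherwise $|\chi|\le1+2\eps\delta$, and $\NRM M\le1+\eps\delta$ by \eqref{eq:schwarz}. For small $\eps$, this gives
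\begin{equation}\label{eq:gain}
\NRM{\chi M}_{(\gamma)}\le1+\frac1{16\sqrt\kappa}\,.
\end{equation}

\subsubsection*{Step 3: fast agents}
Let $\theta=1/(400\gamma)$ and $B=\gamma_0\theta/2=1/(800\eps^3)$. Call $i$ \emph{fast} if $t_i\le\theta/2$, and \emph{slow} otherwise. The definition of $\Psi_\kappa$ gives, when $B\ge2$,
\begin{equation}\label{eq:moments}
\frac1n\sum_i\gamma_0^2t_i^2\le\frac2\kappa\,,\qquad\frac1n\sum_{i\text{ slow}}e^{\gamma_0t_i}\le\frac4\kappa\,.
\end{equation}
Give fast agents the share $\pi_i=\pi_0+2\kappa t_i^2/\theta^2$, and slow agents the share $\pi_0$. By \eqref{eq:moments}, some $\pi_0\in[1/2,1]$ makes the shares sum to $n$. Then $L_i\le2L$ for all $i$, and \eqref{C3} holds for fast agents.

Fast agents run Algorithm~\ref{algo:node} from $x^0=0$. For slow agents, set $g_i=\sigma_ix_i$ and redefine $g_i^\star=\sigma_ix^\star$. The inequality of Proposition~\ref{prop:node} then holds trivially for them. Summing over all agents gives
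\begin{equation}\label{eq:fast}
\ps{g-g^\star,x-x^\star}_T\ge\frac\sigma4\NRM{x-x^\star}_T^2+\frac1{8L}\NRM{g-g^\star}_T^2-O(1)\,.
\end{equation}

\subsubsection*{Step 4: slow agents}
It remains to supply the gradients $\nabla\phi_i$ of the slow agents. We evaluate them at approximate network averages, and then spread them over the network.

The function $\frac12(1+s/\gamma_0)^{-4}(I+M(s))$ is the Laplace transform of a kernel $\Gamma(r)$, with $\Gamma_{ij}(r)=0$ for $r<d_{ij}$. Write $\Gamma(r)=k(r)\Pi+\Gamma^0(r)$, where $k$ is the probability density with transform $(1+s/\gamma_0)^{-4}$. Then $\int\Gamma^0=0$. On $\Re s=-\gamma_0/2$, we have $1-|\zeta|\ge\gamma_0^2/|s+2\gamma_0|^2$. By \eqref{eq:schwarz}, the transform of $\Gamma^0$ has norm at most $C\delta(1+|s|/\gamma_0)^{-2}$ on this line. Fourier inversion gives $\NRM{\Gamma^0(r)}\le C\delta\gamma_0e^{-\gamma_0r/2}$.

For slow $i$ and $j\in V$, define
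\begin{align*}
H_{ij}(s)&=\int_0^\infty\Gamma_{ij}(r)e^{-s\max(r,t_i)}\dd r\\
&=\frac1n\int_0^\infty k(r)e^{-s\max(r,t_i)}\dd r+\int_{t_i}^\infty\Gamma^0_{ij}(r)(e^{-sr}-e^{-st_i})\dd r\,.
\end{align*}
Both $H$ and $H^\top$ respect the distances $d_{ij}$, and $H_{ij}(0)=1/n$. Let $\Lambda={\rm diag}(e^{\gamma t_i/2})_{i\text{ slow}}$. The first term above defines a matrix of rank at most one, so \eqref{eq:moments} gives
\[
\NRM{\Lambda H}_{(\gamma)}\le2\Big(\frac1n\sum_{i\text{ slow}}e^{3\gamma t_i}\Big)^{1/2}+2\int_{\theta/2}^\infty e^{3\gamma r/2}\NRM{\Gamma^0(r)}\dd r\le\frac{Ce^{-B/4}}{\sqrt\kappa}\,.
\]
This is at most $1/(4\sqrt\kappa)$ for small $\eps$.

Let $v_i(t)=\nabla\phi_i\big((Hx)_i(t-t_i)\big)$ for $t\ge t_i$, and $v_i(t)=0$ before. Put $u=H^\top v$, and $u_j^\star=\frac1n\sum_{i\text{ slow}}\nabla\phi_i(x^\star)$ for all $j$. The delay $t_i$ costs a factor $e^{\gamma t_i}=\Lambda_{ii}^2$ in the norm $\NRM\cdot_T$. Applying \eqref{eq:planch} to $H^\top\Lambda$ and to $\Lambda H$, we obtain
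\begin{equation}\label{eq:slow}
\NRM{u-u^\star}_T\le L\NRM{\Lambda H}_{(\gamma)}^2\NRM{x-x^\star}_T+O(1)\le\frac\sigma{16}\NRM{x-x^\star}_T+O(1)\,.
\end{equation}

\subsubsection*{Step 5: closing the loop}
Let $\hat g=g+u$ and $\hat g^\star=g^\star+u^\star$, so that $\sum_i\hat g_i^\star=0$. By \eqref{eq:fast} and \eqref{eq:slow},
\[
\ps{\hat g-\hat g^\star,x-x^\star}_T\ge\frac1{16}\Big(\sigma\NRM{x-x^\star}_T^2+\frac1L\NRM{\hat g-\hat g^\star}_T^2\Big)-O(1)\,.
\]
The algorithm is defined by
\[
a=(\chi M)b\,,\qquad x+\hat g/\mu=a\,,\qquad b=x-\hat g/\mu\,.
\]
The signals $a(t)$ and $u(t)$ depend on the past with a positive delay. So the middle equation gives $x_i(t)$ explicitly. Let $a^\star,b^\star=x^\star\pm\hat g^\star/\mu$, so that $a^\star=\Sigma b^\star$. Then
\[
\NRM{a-a^\star}_T^2-\NRM{b-b^\star}_T^2=\frac4\mu\ps{\hat g-\hat g^\star,x-x^\star}_T\ge\frac1{8\sqrt\kappa}\NRM{a-a^\star}_T^2-O(1)\,.
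\]
Hence $\NRM{b-b^\star}_T\le(1-\frac1{16\sqrt\kappa})\NRM{a-a^\star}_T+O(1)$. With \eqref{eq:planch} and \eqref{eq:gain}, this shows that both norms are $O(1)$. So is $\NRM{x-x^\star}_T$, and \eqref{eq:jensen} gives the rate $\gamma=\eps^3\gamma_0$. \qed

\section{Explicit rates and near-optimality of gossip}\label{sec:geom}

\begin{cor}[\textbf{Trees}]\label{cor:tree}
Let $\kappa\ge2$. On every network and for every $o\in V$,
\[
1/\gamma^\star\le C\,\Psi_\kappa\big((d_{oi}+\tau_i^\comp)_{i\in V}\big).
\]
If $G$ is a tree and $o$ is a centroid, the two sides are of the same order.
\end{cor}
\begin{proof}
Agent $o$ can simulate a network with zero distances and computation delays $2d_{oi}+\tau_i^\comp$, and broadcast its output. That network has $\gamma_\comm=\infty$, so Theorem~\ref{thm:full} gives the inequality.

If $o$ is a centroid of a tree, each component of $G-o$ has at most $n/2$ vertices. Take $\varphi_i=\pm d_{oi}$, with an independent uniform sign on each component. For each $i$, at least $n/2$ vertices $j$ satisfy $|\varphi_i-\varphi_j|\ge d_{oi}$ with probability at least $1/2$. Taking expectations in Lemma~\ref{lem:lip} gives $\frac1n\sum_i(\cosh(2\gamma^\star d_{oi})-1)\le64/\kappa$. Hence $\Psi_\kappa((d_{oi})_i)\le4/\gamma^\star$. We conclude with $\Psi_\kappa(\tau^\comp)\le6/\gamma^\star$ and the triangle inequality.
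\end{proof}

On a path with equal delays, Corollary~\ref{cor:tree} recovers \eqref{eq:diam}, and shows that locally tuned WDO is optimal up to a constant. Now take a star in which one link, or one processor, has delay $\tau$, and all other delays are negligible. Then
\[
1/\gamma^\star\asymp\tau/{\rm arcosh}(1+n/\kappa)\,.
\]
For $\kappa\ge n$ this is of order $\tau\sqrt{\kappa/n}$, which is smaller than \eqref{eq:diam} by a factor $\sqrt n$. WDO attains this order by Proposition~\ref{prop:tuning}.

\begin{cor}[\textbf{Gossip is nearly optimal}]\label{cor:near}
Let $\kappa\ge2$. On every network, WDO tuned as in Proposition~\ref{prop:tuning} has rate at least $\gamma^\star/(C\ln n)$.
\end{cor}
\begin{proof}
We bound each term of $\theta$ by $C\ln(n)/\gamma^\star$. For the two computation terms, this follows from \eqref{eq:psi} and Theorem~\ref{thm:full}. For $D$, apply Lemma~\ref{lem:lip} to the distance from an endpoint of a diameter. This gives $\cosh(2\gamma^\star D)\le1+4n^2$.

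For $r_G$, let $\Phi$ be optimal in \eqref{eq:rG}, let $\xi$ be a standard Gaussian vector, and put $\varphi_i=\ps{\Phi_i,\xi}$. The Lipschitz constant $\ell$ of $\varphi$ is the largest modulus of at most $n^2$ centered Gaussian variables of variance at most one. So $\mathbb E\,\ell^2\le C\ln n$. Lemma~\ref{lem:lip} applied to $\varphi/\ell$ gives
\[
\frac{2(\gamma^\star)^2}{n^2}\sum_{i,j}(\varphi_i-\varphi_j)^2\le\frac{16\,\ell^2}\kappa\,.
\]
Taking expectations, we obtain $\kappa(\gamma^\star r_G)^2\le C\ln n$.
\end{proof}

\section*{Conclusion}
Pairwise gossip can be accelerated under heterogeneous delays, both in the condition number and in the eigengap. The best rate on a given network is determined by an interpolation problem on its metric and by an Orlicz norm of its computation delays.

Some limits remain. The lower bounds concern asymptotic rates in the infinite-dimensional span model. The procedures of Section~\ref{sec:optimal} need global knowledge of the network and unrestricted bandwidth, and we do not know whether the logarithm in Corollary~\ref{cor:near} is necessary for pairwise gossip. We have not determined the exact constant in Theorem~\ref{thm:full}, nor optimized the constants of Theorems~\ref{thm:avg} and~\ref{thm:wdo}. Adapting to unknown delay bounds, a question raised in \cite{EHM}, is not addressed here.

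\appendix
\section{Proof of Proposition~\ref{prop:tuning}}\label{app:tuning}

Semidefinite duality between fastest mixing and maximum variance unfolding \cite{SBXD} states that
\[
r_G^2=\min\Big\{\frac1n\sum_{e\in E}\nu_e\tau_e^2:\ \nu\ge0,\ \lambda_2(\nu)\ge1\Big\}.
\]
Rescaling an optimizer gives weights $\nu'$ with $\lambda_2(\nu')\ge1/(2r_G^2)$, whose loads $\ell_i'=\sum_j\nu'_{ij}\tau_{ij}^2$ have mean one. Define masses
\[
m_i=1+\ell_i'+(\tau_i^\comp)^2/\rms(\tau^\comp)^2,
\]
omitting the last term if $\tau^\comp=0$. Their mean is at most $3$.

We add weights carried by a tree, in the spirit of \cite{OZ}. Fix a shortest-path tree with root $o$, and let $\mathcal P_k$ be its path from $o$ to $k$. Set
\[
\nu''_e=\frac1{D\tau_e}\sum_{k:\,e\in\mathcal P_k}m_k\,,\qquad\ell_i''=\sum_j\nu''_{ij}\tau_{ij}^2\,.
\]
Each path has length at most $D$, so the loads $\ell''_i$ have mean at most $6$.

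Let $z\perp\one$, and write $\cD'=z^\top\Delta_G(\nu')z$ and $\cD''=z^\top\Delta_G(\nu'')z$. With $\cD_k=\sum_{(ij)\in\mathcal P_k}(z_i-z_j)^2/\tau_{ij}$, we have $\sum_km_k\cD_k=D\,\cD''$. By Cauchy--Schwarz, $(z_i-z_o)^2\le D\,\cD_k$ for every vertex $i$ of $\mathcal P_k$. Therefore
\[
\sum_im_i(z_i-z_o)^2\le D^2\cD'',\qquad\sum_i\ell_i''(z_i-z_o)^2\le2D^2\cD''.
\]
Moreover, $nz_o^2\le\sum_i(z_i-z_o)^2\le D^2\cD''$. Using $z_i^2\le2(z_i-z_o)^2+2z_o^2$, we get $\sum_i(m_i+\ell_i'')z_i^2\le24D^2\cD''$.

Take $\nu=(\nu'+\nu'')/18$ and $\pi_i=\pi_0+(m_i+\ell''_i)/18$, where $\pi_0\in[1/2,1]$ makes the shares sum to $n$. Condition \eqref{C1} holds because $m_i\ge\ell_i'$. Condition \eqref{C2} follows from
\[
\sum_i(\kappa+\pi_i)z_i^2\le4\kappa r_G^2\,\cD'+\tfrac{24}{18}D^2\cD''\le\max\{72\kappa r_G^2,\,24D^2\}\ z^\top\Delta_G(\nu)z\,.
\]
Finally, $(\tau_i^\comp)^2(\kappa+\pi_i)/\pi_i\le18\kappa\,\rms(\tau^\comp)^2+(\tau^\comp_{\max})^2\le\theta^2$, which is \eqref{C3}. \qed

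\begin{thebibliography}{99}

\bibitem{ASp} R. J. Anderson and M. W. Spong. Bilateral control of teleoperators with time delay. \emph{IEEE Trans. Automat. Control}, 34, 1989.

\bibitem{AS} Y. Arjevani and O. Shamir. Communication complexity of distributed convex learning and optimization. \emph{NeurIPS}, 2015.

\bibitem{BGPS} S. Boyd, A. Ghosh, B. Prabhakar and D. Shah. Randomized gossip algorithms. \emph{IEEE Trans. Inform. Theory}, 52, 2006.

\bibitem{BPRS} S. Boyd, T. Parshakova, E. K. Ryu and J. J. Suh. Optimization algorithm design via electric circuits. \emph{NeurIPS}, 2024.

\bibitem{Cont} M. Even, R. Berthier, F. Bach, N. Flammarion, P. Gaillard, H. Hendrikx, L. Massouli\'e and A. Taylor. A continuized view on Nesterov acceleration for stochastic gradient descent and randomized gossip. arXiv:2106.07644, 2021.

\bibitem{EHM} M. Even, H. Hendrikx and L. Massouli\'e. Asynchronous speedup in decentralized optimization. arXiv:2106.03585, 2021.

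\bibitem{EKM} M. Even, A. Koloskova and L. Massouli\'e. Asynchronous SGD on graphs: a unified framework for asynchronous decentralized and federated optimization. \emph{AISTATS}, 2024. arXiv:2311.00465.

\bibitem{GB} P. Giselsson and S. Boyd. Linear convergence and metric selection for Douglas--Rachford splitting and ADMM. \emph{IEEE Trans. Automat. Control}, 62, 2017.

\bibitem{DREAM} M. G\"urb\"uzbalaban, M. H. Rafi, N. S. Aybat and W. U. Bajwa. DREAM: delay-resistant acceleration with momentum. arXiv:2610.37444, 2026.

\bibitem{HCIL} T. Hatanaka, N. Chopra, T. Ishizaki and N. Li. Passivity-based distributed optimization with communication delays using PI consensus algorithm. arXiv:1609.04666, 2016.

\bibitem{KSR} D. Kovalev, A. Salim and P. Richt\'arik. Optimal and practical algorithms for smooth and strongly convex decentralized optimization. \emph{NeurIPS}, 2020. arXiv:2006.11773.

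\bibitem{LRP} L. Lessard, B. Recht and A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. \emph{SIAM J. Optim.}, 26, 2016.

\bibitem{NO} A. Nabli and E. Oyallon. DADAO: decoupled accelerated decentralized asynchronous optimization. \emph{ICML}, 2023. arXiv:2208.00779.

\bibitem{Nes} Y. Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{OZ} S. Olesker-Taylor and L. Zanetti. Geometric bounds on the fastest mixing Markov chain. \emph{ITCS}, 2022.

\bibitem{SBBLM} K. Scaman, F. Bach, S. Bubeck, Y. T. Lee and L. Massouli\'e. Optimal algorithms for smooth and strongly convex distributed optimization in networks. \emph{ICML}, 2017. arXiv:1702.08704.

\bibitem{SBXD} J. Sun, S. Boyd, L. Xiao and P. Diaconis. The fastest mixing Markov process on a graph and a connection to a maximum variance unfolding problem. \emph{SIAM Review}, 48, 2006.

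\bibitem{Tyu} A. Tyurin. Optimality in decentralized optimization under bandwidth constraints. arXiv:2603.20735, 2026.

\bibitem{TR} A. Tyurin and P. Richt\'arik. On the optimal time complexities in decentralized stochastic asynchronous optimization. \emph{NeurIPS}, 2024. arXiv:2405.16218.

\bibitem{ZJ} J. Zhang and P. Jaillet. Multi-timescale primal dual hybrid gradient with application to distributed optimization. arXiv:2506.15387, 2025.

\bibitem{ZWLCG} S. Zhang, W. Wu, Z. Li, J. Chen and T. T. Georgiou. Frequency-domain analysis of distributed optimization: fundamental convergence rate and optimal algorithm synthesis. \emph{IEEE Trans. Automat. Control}, 69:8539--8554, 2024.

\end{thebibliography}

\end{document}
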